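\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Aomoto complexes of real line arrangements]
{Aomoto complexes of real line arrangements over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torielli and Yoshinaga described the first cohomology of the Aomoto complex of a real line arrangement by resonant bands, and used this to exclude real $4$-nets. We prove that, over every field, this cohomology has dimension at most one if the lines are not concurrent and no weight is zero. The bound is sharp over every field. We also give a bound for weights with zeros, and a version over local rings in which a single band determines the cohomology class.
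\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Aomoto complex is the basic combinatorial approximation to the twisted cohomology of an arrangement complement. In characteristic zero its first cohomology is governed by multinets \cite{ly,fy}, which have at most four classes \cite{yuz}. However, the upper bounds for monodromy eigenspaces of Milnor fibers use Aomoto complexes over finite fields \cite{ps1,ps2}, and there the multinet description fails \cite{falk}. It fails even for real arrangements, as the icosidodecahedral arrangement shows \cite{yos-ico} (see also Example \ref{ex:exotic}).

For a real line arrangement, the main theorem of Torielli and Yoshinaga \cite[Theorem 4.8]{ty} identifies this cohomology with a submodule of the free module on the resonant bands. It assumes that the weight at infinity is a unit, and that the coefficient ring is a domain or all bands are resonant. It gives no bound on the size of the submodule other than the number of bands. Applying it over $\bF_2$, they reproved the result of Cordovil and Forge that there is no real $4$-net (see \cite[Theorem 5.2 and Remark 5.3]{ty}).

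We show that this submodule is very small. Let $\A$ be an arrangement in $\bR\bP^2$, let $\bK$ be any field, and let $\eta=\sum a_He_H$ with $a_H\in\bK$ and $\sum a_H=0$. Our main theorem (Theorem \ref{thm:main}) says that if the lines with $a_H\neq0$ are not concurrent, then
\[
\dim H^1(\A,\eta)\leq\frac{g(\eta)+3}{2}.
\]
Here $g(\eta)$ is the number of independent cycles in a graph formed by the lines of weight zero. In particular,
\[
\dim H^1(\A,\eta)\leq1\quad\text{if at most two weights vanish.}
\]
Equality occurs over every field with no weight zero, and the conclusion can fail when three weights vanish. Over a local ring, it follows that one band determines the cohomology class (Corollary \ref{cor:band}). Behind these results is the fact that, in every characteristic, each isotropic subspace of dimension at least three in degree one of the Orlik--Solomon algebra of a real arrangement is local (Corollary \ref{cor:iso}). The non-existence of real $4$-nets is a special case.

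The closest earlier bounds for real arrangements concern local systems with nontrivial monodromy around every line. Yoshinaga \cite{yos-mil} obtained the bound one in the presence of a sharp pair of lines. Xie and Yu \cite{xy} extended this to all fields, and in general bounded the dimension by the number of resonant points on a line minus one. The orders of monodromy eigenvalues are bounded in \cite{xyz}. These results give no upper bound for Aomoto cohomology in positive characteristic, since the inequality of \cite{ps1} goes in the other direction.

In \S\ref{sec:pre} we translate isotropic subspaces into labelings of the lines by vectors. In \S\ref{sec:local} we attach a polygon to each vertex and show that only three shapes occur. The starting point, Lemma \ref{lem:triangle}, is a form of the band computation behind the Non-Separation Theorem of \cite{ty}. Characteristic two is treated in \S\ref{sec:two}. Its last step combines Barthe's theorem with Welch's inequality, as is done for arrangements in \cite{db,dbpv}. The other characteristics are treated in \S\ref{sec:odd} by a count with Euler's formula, whose prototype is Chakerian's proof of the Motzkin--Rabin theorem \cite{cha}. The consequences for the Aomoto complex, and examples, are in \S\ref{sec:main}.

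\section{Preliminaries}
\label{sec:pre}

\subsection{Conventions}

We use the following notation.
\begin{itemize}
\item $\A$ is a finite set of lines in $\bR\bP^2$, and $\A_X$ is the set of those through a point $X$. A set of lines is \emph{concurrent} if it has a common point.
\item $R$ is a commutative ring and $\bK$ is a field.
\item $A^\bullet_R$ is the Orlik--Solomon algebra of the corresponding central arrangement in $\bR^3$, with generators $e_H$ and derivation $\partial e_H=1$. The subalgebra $\ker\partial$ is the Orlik--Solomon algebra of any deconing.
\item The \emph{support} of $\omega=\sum b_He_H$ is $\{H\mid b_H\neq0\}$, and $b_X=\sum_{H\ni X}b_H$.
\item For $\eta\in A^1_R$ with $\partial\eta=0$, $H^1(\A,\eta)$ is the first cohomology of the Aomoto complex $(\ker\partial,\eta\wedge)$.
\end{itemize}
The next lemma is standard (cf.\ \cite{ly,falk,mb}).

\begin{Lemma}
\label{lem:prod}
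Let $\omega=\sum b_He_H$ and $\omega'=\sum b'_He_H$. Then $\omega\wedge\omega'=0$ if and only if $b_Hb'_X=b'_Hb_X$ for every intersection point $X$ and every $H\in\A_X$.
\end{Lemma}

\begin{proof}
By the Brieskorn decomposition, the product vanishes if and only if the product of the restrictions $\omega_X,\omega'_X$ to each $\A_X$ does. The map $\partial$ is injective in degree two for $\A_X$, and $\partial(\omega_X\wedge\omega'_X)=b_X\omega'_X-b'_X\omega_X$.
\end{proof}

\subsection{Labelings and isotropic subspaces}

\begin{Definition}
A \emph{labeling} of $\A$ is a family of nonzero vectors $v_H$ $(H\in\A)$ spanning a $\bK$-vector space $V$, such that
\begin{equation}
\label{eq:label}
\sum_{H'\in\A_X}v_{H'}\in\bK v_H\qquad\text{for all }H\in\A,\ X\in H.
\end{equation}
The \emph{color} of $H$ is the subspace $\bK v_H$. An intersection point is \emph{pure} if all lines through it have the same color, and \emph{mixed} otherwise. Thus \eqref{eq:label} says that the labels at each mixed point have sum zero.
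\end{Definition}

Most of the paper is devoted to the following statement.

\begin{Theorem}
\label{thm:label}
If $\A$ is not concurrent, then $\dim V\leq2$ for every labeling of $\A$ over every field.
\end{Theorem}

\begin{Corollary}
\label{cor:iso}
If $E\subset A^1_\bK$ is a subspace with $E\wedge E=0$ and $\dim E\geq3$, then $E$ is supported on a single $\A_X$.
\end{Corollary}

\begin{proof}
Let $v_H\in E^*$ be the functional giving the coefficient of $e_H$. By Lemma \ref{lem:prod}, the nonzero $v_H$ form a labeling of the support of $E$.
\end{proof}

We prove Theorem \ref{thm:label} by contradiction.

\begin{Assumption}
Until the end of \S\ref{sec:odd}, $\A$ is not concurrent and has a labeling with $\dim V\geq3$. We draw $\A$ on the sphere $S^2$. Lines are then great circles, and they divide $S^2$ into vertices, edges and chambers.
\end{Assumption}

\begin{Lemma}
\label{lem:outside}
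For every proper subspace $W\subset V$, the lines with $v_H\notin W$ are not concurrent.
\end{Lemma}

\begin{proof}
Suppose that they all pass through $X$. Let $L$ be one of them, and let $H\in\A$ miss $X$. Then $L\cap H$ is mixed, and exactly one label there lies outside $W$. So these labels cannot have sum zero.
\end{proof}

\section{The polygon of a vertex}
\label{sec:local}

\subsection{A local lemma}

\begin{Lemma}
\label{lem:triangle}
Let $XY$ be a segment, shorter than a half circle, whose interior is crossed by no line. Fix one side of it. Let $L_1,L_2,\dots$ be the lines through $X$ but not $Y$, and $L'_1,L'_2,\dots$ those through $Y$ but not $X$, in the order in which they are met on turning away from the segment on that side. Then, for all $i,j$, the affine lines
\[
v_{L_1}+\dots+v_{L_{i-1}}+\bK v_{L_i}
\quad\text{and}\quad
v_{L'_1}+\dots+v_{L'_{j-1}}+\bK v_{L'_j}
\]
in $V$ have a common point.
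\end{Lemma}

\begin{proof}
Write $s,s'$ for the two partial sums. Let $Z$ be the point of $L_i\cap L'_j$ on the chosen side. Let $u$ be the sum of the labels of the lines crossing both open sides $XZ$ and $YZ$ of the triangle $XYZ$. The other lines crossing the open side $XZ$ leave the triangle through $Y$, so they are exactly $L'_1,\dots,L'_{j-1}$. Summing \eqref{eq:label} over the vertices on this open side gives $u+s'\in\bK v_{L_i}$. Similarly $u+s\in\bK v_{L'_j}$. Hence $s-s'\in\bK v_{L_i}+\bK v_{L'_j}$.
\end{proof}

Let $L_1,\dots,L_m$ be the lines through a mixed vertex $X$, in cyclic order. A \emph{block} is a maximal cyclic run of lines of one color. The \emph{polygon} $\Pi_X$ is the closed walk
\[
0,\quad v_{L_1},\quad v_{L_1}+v_{L_2},\quad\dots,\quad v_{L_1}+\dots+v_{L_m}=0
\]
in $V$. It is well defined up to the maps $x\mapsto c\pm x$. Its \emph{steps} correspond to the lines through $X$. Its \emph{points}, the partial sums, correspond to the pairs of opposite chambers at $X$. The affine line containing a step is the \emph{carrier} of that step. A \emph{transversal} of $\Pi_X$ is an affine line meeting all its carriers.

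\begin{Lemma}
\label{lem:poly}
Let $X$ be a mixed vertex.
\begin{itemize}
\item[(i)] Let $U$ be a chamber at $X$, with point $x$, and let $H$ be a wall of $U$ not through $X$. Then $x+\bK v_H$ is a transversal. In particular, every point of $\Pi_X$ lies on a transversal.
\item[(ii)] If some carriers of $\Pi_X$ lie in a plane $P$ and have no common point, then all transversals, and $\Pi_X$ itself, lie in $P$.
\item[(iii)] Let $XY$ be an edge on a line $L$. If $Y$ is pure, the carrier of $L$ is a transversal of $\Pi_X$. If $Y$ is mixed, place $\Pi_Y$ so that the two chambers along $XY$ have the same points in both polygons. Then for all $H\in\A_X\setminus\{L\}$ and $H'\in\A_Y\setminus\{L\}$, the carrier of $H$ in $\Pi_X$ meets the carrier of $H'$ in $\Pi_Y$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:triangle} with $Y$ an interior point of the edge of $U$ on $H$. In (ii), each transversal meets $P$ in at least two points, and we conclude by (i). For (iii), apply Lemma \ref{lem:triangle} to the edge.
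\end{proof}

Polygons of adjacent vertices will always be placed as in (iii).

\subsection{Three types of mixed vertices}

\begin{Definition}
A mixed vertex $X$ is
\begin{itemize}
\item a \emph{star} if its carriers have a common point;
\item \emph{flat} if it is not a star and $\Pi_X$ lies in a plane, in which case $W_X$ denotes the two-dimensional span of the labels at $X$;
\item a \emph{double star} if there are a carrier $\ell$, points $p\neq q$ on $\ell$, and distinct planes $P^-,P^+\supset\ell$, such that each other carrier either passes through $p$ and lies in $P^-$, or passes through $q$ and lies in $P^+$, and both cases occur.
\end{itemize}
\end{Definition}

At a star the walk changes carrier only at the common point. So the labels in each block have sum zero, and each block has at least two lines. A mixed vertex with only two blocks is a star.

Suppose that $\ell=pq$, and that $\ell^-\ni p$ and $\ell^+\ni q$ are affine lines spanning distinct planes $P^-$ and $P^+$ with $\ell$. Put
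\[
\scT=\{\text{lines through $q$ in $P^-$}\}\cup\{\text{lines through $p$ in $P^+$}\}.
\]
A line meeting $\ell^-$ and $\ell$ passes through $p$ or lies in $P^-$, and similarly for $\ell^+$. Hence every line meeting $\ell^-$, $\ell$ and $\ell^+$ belongs to $\scT$. Distinct members of $\scT$ can meet only at $p$ or $q$.

\begin{Proposition}
\label{prop:types}
Every mixed vertex is a star, flat, or a double star.
\end{Proposition}

\begin{proof}
Let $X$ be neither a star nor flat. Some block has nonzero sum, so it leads along its carrier $\ell$ from $p$ to $q\neq p$. Let $\ell^-\ni p$ and $\ell^+\ni q$ be the carriers of the adjacent blocks. By Lemma \ref{lem:poly}(ii), the planes $P^\pm$ are distinct, all carriers in $P^-$ pass through $p$, and all carriers in $P^+$ pass through $q$. Transversals belong to $\scT$, so all points of $\Pi_X$ lie in $P^-\cup P^+$. Thus $X$ is a double star, unless some step joins a point $u\in P^-\setminus\ell$ to a point $u'\in P^+\setminus\ell$.

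Suppose that there is such a step. The only lines which can meet $\ell^-,\ell,\ell^+$ and $uu'$ are the disjoint lines $qu$ and $pu'$. Neither is a carrier of $\Pi_X$, since $p\notin qu$ and $q\notin pu'$. Choose one step on each of the four carriers. If there were a fifth step, apply Lemma \ref{lem:poly}(iii) to an edge $XY$ on its line. Then $Y$ is mixed, and the remaining steps of $\Pi_Y$ all lie on $qu$ or all lie on $pu'$. Since $\Pi_Y$ is closed, so does the fifth step, a contradiction. Hence $\Pi_X$ is the skew quadrilateral $u,p,q,u'$.

Let $XY$ be an edge on the line with step $uu'$. Then $Y$ is mixed, because $uu'$ misses $\ell$. The remaining steps of $\Pi_Y$ lead from $u$ to $u'$ along members of $\scT$, so they use $uq$, $\ell$ and $pu'$. Thus four carriers of $\Pi_Y$ form a skew quadrilateral, and $Y$ is of none of the three types. By the previous paragraph, $\Pi_Y$ is itself a skew quadrilateral. By symmetry, this holds for every neighbor of $X$, and hence for every vertex. But $\A$ has a double point by the Sylvester--Gallai theorem.
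\end{proof}

A ray of $\A$ at a double star is \emph{axial}, \emph{negative} or \emph{positive} according as its carrier is $\ell$, another line through $p$, or another line through $q$. A \emph{transition sector} is an open sector bounded by a negative and a positive ray and containing only axial rays. It contains at least one axial ray. Going around a double star traverses its polygon twice, so there are at least four transition sectors.

\begin{Lemma}
\label{lem:nbr}
\begin{itemize}
\item[(i)] If an edge joins a flat vertex $X$ to a star $S$, then all labels at $S$ lie in $W_X$.
\item[(ii)] Let $XY$ be an edge on a negative ray of a double star $X$, with step $ab$, where $a\neq p$. Then $Y$ is flat and $\Pi_Y\subset P^-$. The step of $\Pi_Y$ adjacent to $ab$ at $a$ has carrier $qa$.
\item[(iii)] If this edge bounds a transition sector, and $U$ is the adjacent chamber inside the sector, then all other edges of $U$ have the color of the axial rays.
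\end{itemize}
The symmetric statements hold for positive rays.
\end{Lemma}

\begin{proof}
(i) The common point $o$ of the carriers of $\Pi_S$ lies on the carrier of the edge, hence in the plane of $\Pi_X$. A carrier of $\Pi_S$ with direction outside $W_X$ would meet this plane only at $o$. By Lemma \ref{lem:poly}(iii), all carriers of $\Pi_X$ would then pass through $o$.

(ii) The carrier $\ell^-$ of $ab$ misses the positive carriers, so $Y$ is mixed. It meets the other carriers of $\Pi_X$ only at $p$, so it carries a second step of $\Pi_X$. By Lemma \ref{lem:poly}(iii), the remaining steps of $\Pi_Y$ lead from $a$ to $b$ along members of $\scT$. They start on $qa$ and also use $qb$. The carriers $\ell^-,qa,qb$ lie in $P^-$ and have no common point, so Lemma \ref{lem:poly}(ii) applies.

(iii) The point of $U$ is $p$. Let $H$ be a wall of $U$ not through $X$. Then $p+\bK v_H$ meets a positive carrier, so it lies in $P^+$. It also lies in $P^-$: this follows from (ii) if $Y\in H$, and otherwise from Lemma \ref{lem:poly}(i),(ii) at $Y$. Hence it equals $\ell$.
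\end{proof}

\section{Characteristic two}
\label{sec:two}

Let $\operatorname{char}\bK=2$. Assign to each chamber the sum of the labels of the lines separating it from a fixed chamber. This places all polygons simultaneously in $V$. For an edge on $H$, consider the affine line through the values of the two adjacent chambers. By \eqref{eq:label} it does not depend on the edge. We denote it by $\ell_H$. It is the carrier of $H$ at each of its mixed vertices.

\subsection{Non-existence of double stars}

\begin{Proposition}
\label{prop:nodouble}
In characteristic two there is no double star.
\end{Proposition}

\begin{proof}
Let $X$ be a double star. Let $\Sigma$ be a transition sector, bounded by edges $XY$ and $XY'$ with steps $sp$ and $qs'$. Consider the chambers adjacent to these edges outside $\Sigma$. Let $N$ and $M$ be their second walls at $Y$ and $Y'$, respectively. By Lemma \ref{lem:nbr}(ii), $\ell_N=qs$ and $\ell_M=ps'$. These lines are skew, so $N$ and $M$ meet at double stars.

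Let $Q$ be the intersection of the closed hemispheres containing $X$ and bounded by the lines $N,M$, for all transition sectors at $X$. It contains every chamber at $X$, and each of its sides contains an edge of such a chamber lying outside the transition sectors. So a side meeting $\Sigma$ passes through $Y$ or $Y'$, and lies on $N$ or $M$. Therefore $Q$ has a vertex $Z\in N\cap M$ in $\Sigma$, and $\kappa=Q\cap\overline\Sigma$ is the convex quadrilateral $XYZY'$. In particular, $Q$ is a convex polygon with at least four vertices.

Adjacent lines at $Z$ have intersecting carriers, so some line $B$ through $Z$ enters $\kappa$. It cannot cross the edges $XY$ and $XY'$, so it passes through $X$ and is unique. Call the ray from $X$ towards $Z$ the \emph{distinguished ray} of $\Sigma$. At $Z$, the lines $N,B,M$ are consecutive. Hence the sector opposite to $\kappa$ is a transition sector, and its distinguished ray is the continuation of $XZ$. Define the \emph{successor} of a distinguished ray to be the next distinguished ray on the same oriented great circle. This is a permutation of the distinguished rays, and the successor of the ray of $\Sigma$ starts at a vertex $T\in(X,Z]$.

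Choose a generic point $O\in S^2$. Call a distinguished ray \emph{marked} if the great circle through $O$ and its origin passes through its transition sector. Each double star has at most two marked rays. We choose $O$ near one double star and outside its transition sectors, so that this double star has none. It now suffices to show that at each double star $X$, at least two distinguished rays have marked successors.

Let $\Lambda\supset Q$ be the lune between $N$ and $M$. Suppose that
\begin{equation}
\label{eq:lune}
O\ \text{or}\ -O\ \text{lies in}\ \Lambda\setminus\kappa.
\end{equation}
The segment from $T$ to this point leaves $\kappa$ through the interior of the path $YXY'$. No line of $\A$ through $T$, other than $B$, meets the interior of this path. So the circle $TO$ runs between the two lines adjacent to $B$ at $T$, and the successor is marked.

If $O$ or $-O$ lies in $Q$, then \eqref{eq:lune} fails for at most one sector. Otherwise only two great circles through $O$ support $Q$. For all the other vertices $Z$, the circle $OZ$ enters $Q$, so half of it lies in $\Lambda$ and \eqref{eq:lune} holds. There are at least four transition sectors, so \eqref{eq:lune} holds for at least two.
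\end{proof}

\subsection{Arrangements with only stars}

We use the following theorem of Barthe \cite{bar} (see also \cite[Theorem 5.8]{dbpv}). Let $\alpha_i\in\bR^3$ be nonzero vectors with weights $w_i>0$ of sum $3$. Suppose that $\sum_{\alpha_i\in E}w_i<\dim E$ for all subspaces $0\neq E\neq\bR^3$. Then, after a linear change of coordinates, the unit vectors $u_i=\alpha_i/|\alpha_i|$ satisfy $\sum w_iu_iu_i^{T}=I$.

\begin{proof}[Proof of Theorem \ref{thm:label} in characteristic two]
By Propositions \ref{prop:types} and \ref{prop:nodouble}, any two of the lines $\ell_H$ are coplanar. Since $\dim V\geq3$, they are neither all parallel nor all in one plane. So they have a common point, and every mixed vertex is a star.

We return to $\bR\bP^2$. Choose three colors, with $n_1,n_2,n_3$ lines, and give a line of the $i$-th color the weight $w_H=1/n_i$. For a point $X$, let $x_i$ be the total weight of the lines of color $i$ through $X$. By Lemma \ref{lem:outside}, some line of another color misses $X$. It meets these lines at distinct stars, each lying on a further line of color $i$. Hence $x_i\leq1/2$.

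Barthe's theorem therefore applies to the normal vectors of the chosen lines. Taking the trace of the square of $\sum w_Hu_Hu_H^T=I$ gives
\begin{equation}
\label{eq:frame}
\sum_{H,H'}w_Hw_{H'}\langle u_H,u_{H'}\rangle^2=3.
\end{equation}
Let $X$ be mixed. The symmetric matrix $\sum_{H\ni X}w_Hu_Hu_H^T$ has rank at most two and trace $x_1+x_2+x_3$. So the trace of its square is at least $\frac12(x_1+x_2+x_3)^2$. Each color present at $X$ occurs at least twice, so $\sum_{H\ni X}w_H^2\leq\frac12\sum x_i^2$. Thus the terms of \eqref{eq:frame} with $H\neq H'$ and $H\cap H'=X$ add up to at least $\sum_{i<j}x_ix_j$.

Two lines meet exactly once, so $\sum_Xx_ix_j=1$ for $i<j$. The terms with $H\neq H'$ therefore add up to at least $3$. The diagonal terms are positive, which contradicts \eqref{eq:frame}.
\end{proof}

\section{Characteristic different from two}
\label{sec:odd}

Let $\operatorname{char}\bK\neq2$. We enclose the flat vertices in discs, each meeting only labels from one plane, and apply Euler's formula to what remains.

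\subsection{Patches}

Two constructions are needed. First, a star with exactly three blocks, whose colors are linearly independent, can be \emph{opened}. This means that, near the star, we push the blocks apart so that they cross pairwise at three \emph{new vertices}. These form a small triangle. Each side of it is a bundle of parallel edges, one for each line of the block, with the color of that block. A \emph{strand} is a path along edges which goes straight through each vertex. Collapsing the triangles recovers $\A$.

Second, let $X$ be a double star. Between two consecutive transition sectors lies a sector bounded by edges $XY_1$ and $XY_2$. Its \emph{guard} is the path which runs from $Y_1$ almost to $X$, crosses this sector on a small circle around $X$, and runs out to $Y_2$. By Lemma \ref{lem:nbr}(ii), $Y_1$ and $Y_2$ are flat, and $W_{Y_1}=W_{Y_2}$ contains the colors of all edges meeting the guard. Consecutive guards have different planes.

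\begin{Definition}
A \emph{patch system} consists of the picture of $\A$ with some stars opened, together with disjoint closed discs called \emph{patches}. Their boundaries avoid the vertices and are transverse to the edges, and the following hold.
\begin{itemize}
\item[(P1)] Each patch $D$ contains a flat vertex $X$, and $W_D:=W_X$ contains the colors of all edges meeting $D$.
\item[(P2)] All flat vertices and all new vertices lie in patches.
\item[(P3)] Each guard lies in a patch. Near a double star, the patches are just narrow neighborhoods of its guards.
\end{itemize}
\end{Definition}

For a two-dimensional $W\subset V$, the edges with color outside $W$ form a nonempty connected set, also after opening. If a connected subsurface avoids this set, we may \emph{fill} it by adding all complementary components except the one containing the set. The result is a disc meeting only colors in $W$. In particular, patch systems exist: open no star, take narrow neighborhoods of the components of the union of all guards and flat vertices, and fill them.

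The \emph{nodes} of a patch system are the patches and tiny discs around the mixed vertices outside the patches. The latter are the \emph{vertex nodes}; they are stars or double stars. On the boundary of a node, an arc between two consecutive crossings with edges of different colors is a \emph{corner}. The arcs between the corners are the \emph{ends}. A vertex node with $m$ blocks has $2m$ ends. A patch also has corners, since the strands through a flat vertex must leave it.

A \emph{cell} is a component of the complement of the union of all edges and nodes. This union is connected, so cells are discs. Along the boundary of a cell, the color changes exactly at the corners.

From now on, fix a patch system with the least number $\nu$ of nodes and, subject to this, the least number of corners.

\begin{Lemma}
\label{lem:min}
\begin{itemize}
\item[(i)] A cell has at most one corner on each node.
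\item[(ii)] If a cell has corners on a patch $D$ and on another node, then that node meets a color outside $W_D$.
\item[(iii)] A cell with exactly two corners does not join two patches.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Different corners of a vertex node lie in different chambers. If a cell has two corners on a patch, join them by a strip in the cell and fill the resulting annulus. This either removes a node or lowers the number of corners.

(ii) Otherwise join the two nodes by a strip in the cell, forming a single patch. In both constructions the strip can be kept away from the double stars.

(iii) The two colors of the cell would span the planes of both patches, contrary to (ii).
\end{proof}

\subsection{Tiles and contacts}

Put a point in each cell having corners, and join it through each corner to the node. With the nodes contracted to points, this is a graph on $S^2$. We call its faces \emph{regions}. All vertices outside the nodes are pure, so each region meets edges of only one color.

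A \emph{tile} is a region or a cell having corners. The \emph{tips} of a cell are its corners, and the tips of a region are the ends on its boundary. Around each node, cells and regions alternate. A \emph{side} is the part of the boundary of a cell between consecutive corners. It is shared by one cell and one region, and it joins distinct nodes by Lemma \ref{lem:min}(i). A tile $T$ with $k_T$ tips has $k_T$ sides, and $k_T\geq2$. The graph has $\frac12\sum k_T$ edges, so Euler's formula gives
\begin{equation}
\label{eq:euler}
\sum_T(6k_T-12)\leq12\nu-24.
\end{equation}

A tile is \emph{thin} if it has exactly two tips, one on a vertex node and one on a patch. A \emph{contact} is a maximal run of consecutive thin tiles around a vertex node. Consecutive tiles share a side, so a contact leads to a single patch $D$, and it is also a maximal run of thin tiles around $D$. By Lemma \ref{lem:min}(ii), the vertex has a color outside $W_D$, so the contact does not surround it. Thus a contact has two \emph{outer sides}, each shared with a tile having at least three tips.

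A tip is \emph{covered} by a contact if it belongs to one of its tiles or is incident with one of its outer sides. An end of a patch is \emph{free} if its region is not thin.

\begin{Lemma}
\label{lem:regions}
\begin{itemize}
\item[(i)] A double star has at least four contacts, and they cover all its ends. On its patch, each of them lies between free ends of the same color.
\item[(ii)] A region with at most three ends has an end on a patch.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By (P3), the tiles between the double star and a guard are thin. By Lemma \ref{lem:nbr}(iii), so is the next cell on either side: its boundary has the axial color, except for the short piece of edge leading to the guard. The next tile is the region containing the axial rays of a transition sector. It has ends on the double star and on the patches of two consecutive guards. These patches are distinct, so this region is not thin. Hence each guard gives one contact, lying between free ends of the axial color.

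(ii) Otherwise, by (i), all its ends are at stars. The strands in the region are then arcs of lines of $\A$ between consecutive mixed vertices. By Lemma \ref{lem:outside}, they are shorter than a half circle. So they form a graph on the ends with no loops or multiple edges. Its edges have nonzero labels, with sum zero at each end. With at most three ends it must be a triangle, with labels satisfying $x+y=y+z=z+x=0$. Then $2x=0$, which is impossible.
\end{proof}

\subsection{The count}

We let the tiles pay the nodes by the following rules.
\begin{itemize}
\item[(a)] A contact receives $3$ from the tile beyond each of its two outer sides. It passes $3$ to its vertex node and $3$ to its patch.
\item[(b)] A region pays $3$ to a vertex node for each uncovered end on that node.
\item[(c)] A cell pays $2$ to a patch for each uncovered corner on that patch.
\end{itemize}

\begin{Lemma}
\label{lem:tiles}
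A tile with $k$ tips pays at most $6k-12$.
\end{Lemma}

\begin{proof}
If $k=2$, it pays nothing, by Lemmas \ref{lem:min}(iii) and \ref{lem:regions}(ii). If $k\geq4$, assign each payment (a) to its outer side, and each payment (b) or (c) to the side following the uncovered tip. No side is used twice, so the total is at most $3k\leq6k-12$.

Let $k=3$. If the three nodes are all patches or all vertex nodes, then a cell pays at most $6$, and a region pays nothing by Lemma \ref{lem:regions}(ii). Otherwise exactly two sides join a patch to a vertex node. Each payment can be assigned to a different one of these two sides, so the total is at most $6$.
\end{proof}

\begin{Lemma}
\label{lem:vertex}
Every vertex node receives at least $12$.
\end{Lemma}

\begin{proof}
For double stars, use Lemma \ref{lem:regions}(i). A star $S$ with $m$ blocks receives $3t$, where $t$ is the number of its contacts plus the number of its uncovered ends. The ends of $S$ covered by a contact with a patch $D$ form a cyclic interval, with colors in $W_D$. Some color at $S$ lies outside $W_D$, and it occurs at two opposite ends. So the interval has at most $m-1$ ends.

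Suppose that $t\leq3$. Since there are $2m$ ends, $S$ must have three contacts, whose intervals $I_1,I_2,I_3$ cover all ends and have at least two ends each. Let $D_i$ be their patches, and put $W_i=W_{D_i}$. No interval contains opposite ends, so each color at $S$ lies in two of $W_1,W_2,W_3$. These planes are distinct, since otherwise one of them would contain all the colors.

The ends in $I_i$ whose opposite lies in $I_j$ are consecutive, and all have the color $W_i\cap W_j$. So there is at most one such end. Hence $|I_i|=2$ for all $i$, we have $m=3$, and the three colors are independent. The cell between the two ends of $I_i$ is thin and leads to $D_i$.

Open $S$ so that the new vertices point into these three cells. Extend each $D_i$ through its cell to contain the corresponding new vertex. This is a patch system with fewer nodes, a contradiction.
\end{proof}

\begin{Lemma}
\label{lem:patch}
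Every patch $D$ receives at least $12$.
\end{Lemma}

\begin{proof}
A \emph{site} of $D$ is either a free end or a contact containing a region. We call sites of the second kind \emph{pinched}. Consecutive sites are separated by a single corner, which we call a \emph{gap}. A gap between two free ends is either uncovered or the tip of a contact consisting of one cell, so it brings at least $2$. Divide the $3$ brought by each pinched site equally between its two gaps. Then every gap has value at least $3/2$. It has value at least $2$ unless it separates a pinched site from a free end.

Enlarge $D$ over its pinched sites to a disc $\widehat D$, in such a way that each of them becomes one boundary point, the vertex of the contact. A \emph{chord} is a maximal strand in $\widehat D$. It terminates at pinched sites or in free ends of its own color.

Two chords have at most one common point, endpoints included. Indeed, $\widehat D$ contains at most one vertex of each opened triangle, since two of them involve three independent colors. After collapsing the triangles, $\widehat D$ lies in a closed chamber of the arrangement of lines with color outside $W_D$. This chamber contains no antipodal points, by Lemma \ref{lem:outside}.

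Take a flat vertex $X\in D$, and choose one line from each of its blocks. Follow the resulting rays from $X$ to the boundary of $\widehat D$. Consecutive rays have different colors and meet only at $X$, so they reach different sites. Hence each sector between them contains a gap. If $X$ has at least four blocks, there are at least eight gaps and we are done.

Otherwise $X$ has three blocks, of three different colors. We get rays $\rho_0,\dots,\rho_5$ in cyclic order, reaching sites $s_0,\dots,s_5$, and $\rho_i\cup\rho_{i+3}$ is a chord. Call a sector \emph{rich} if it contains at least two gaps, so that its value is at least $3$. Call it \emph{poor} if its value is less than $2$. We claim that every poor sector is adjacent to a rich one. This suffices: if each rich sector passes $1/2$ to both neighbors, all six sectors have value at least $2$.

Suppose that the claim fails. After renumbering, $s_5,s_0,s_1,s_2$ are consecutive sites, $s_0$ is pinched, and $s_1$ is free. The rays $\rho_5$ and $\rho_1$ have different colors, so by Lemma \ref{lem:regions}(i) the vertex $S$ of $s_0$ is a star. Let $Z$ be the vertex next to $S$ on $\rho_0$. Since $S$ has a color outside $W_D$, Lemma \ref{lem:nbr}(i) shows that $Z$ is not flat. Thus $Z\neq X$, and $Z$ is pure, a star, or a new vertex. In each case a chord $M$ of the color of $\rho_0$ crosses $\rho_0$ at $Z$.

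The chord $M$ cannot meet $\rho_0$ again. Because of its color, it cannot terminate in any of $s_5,s_1,s_2$ which is free. So one half of $M$ crosses $\rho_1$ and then meets $\rho_2$, possibly at its endpoint. The other half meets $\rho_5$. Hence $M$ meets the chord $\rho_2\cup\rho_5$ twice, a contradiction.
\end{proof}

Lemmas \ref{lem:tiles}, \ref{lem:vertex} and \ref{lem:patch} give $12\nu\leq\sum_T(6k_T-12)$, contrary to \eqref{eq:euler}. This completes the proof of Theorem \ref{thm:label}. \qed

\section{Cohomology of the Aomoto complex}
\label{sec:main}

\subsection{The bound over a field}

Let $\eta=\sum a_He_H\in A^1_\bK$ with $\sum a_H=0$. Let $\Gamma_\eta$ be the bipartite incidence graph between the lines with $a_H=0$ and the intersection points in $\bR\bP^2$ which lie only on such lines. Let $g(\eta)$ be its first Betti number. We have $g(\eta)=0$ whenever the lines of weight zero are concurrent.

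\begin{Theorem}
\label{thm:main}
Let $\A$ be a real line arrangement and $\bK$ any field. If the support of $\eta$ is not concurrent, then
\[
\dim H^1(\A,\eta)\leq\frac{g(\eta)+3}{2}.
\]
In particular, $\dim H^1(\A,\eta)\leq1$ if at most two of the weights $a_H$ vanish.
\end{Theorem}

\begin{proof}
We may assume that $\bK$ is algebraically closed and that $h=\dim H^1(\A,\eta)\geq2$. For cocycles $\omega=\sum b_He_H$ and $\omega'=\sum b'_He_H$, and an intersection point $X\in H$, put
\[
\phi(H,X)=b_Hb'_X-b'_Hb_X.
\]
Suppose that $X$ lies on a line of the support of $\eta$. By Lemma \ref{lem:prod}, either $a_X\neq0$ and both cocycles are proportional to $\eta$ on $\A_X$, or $a_X=0$ and $b_X=b'_X=0$. In both cases $\phi(H,X)=0$. So $\phi$ is a function on the edges of $\Gamma_\eta$.

We have $\sum_{H\ni X}\phi(H,X)=0$. Also $\sum_{X\in H}\phi(H,X)=0$, because $\partial\omega=\partial\omega'=0$. Thus $\phi$ is a cycle, and we obtain a linear map
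\[
\textstyle\bigwedge^2H^1(\A,\eta)\longrightarrow H_1(\Gamma_\eta,\bK).
\]
If the classes of $\omega,\omega'$ were independent and $\phi=0$, then the span of $\eta,\omega,\omega'$ would contradict Corollary \ref{cor:iso}. So the kernel meets the cone of decomposable bivectors only at $0$. This cone has dimension $2h-3$, whence $2h-3\leq g(\eta)$.
\end{proof}

\subsection{One band determines the class}

Take $H_0\in\A$ as the line at infinity. As in \cite{ty}, a \emph{band} $B$ is the strip between consecutive parallel lines $H_i,H_{i+1}$. Put $e_B=e_{H_i}-e_{H_{i+1}}$.

\begin{Corollary}
\label{cor:band}
Let $R$ be a local ring, and let $\eta\in A^1_R$ with $\partial\eta=0$ and $a_{H_0}\in R^\times$. Suppose that the reduction $\bar\eta$ to the residue field has non-concurrent support and $g(\bar\eta)=0$. Then each class in $H^1(\A,\eta)$ has a unique representative $\sum_Br_Be_B$. Either $H^1(\A,\eta)=0$, or there is a band $B_0$ such that the coefficient $r_{B_0}$ defines an isomorphism of $H^1(\A,\eta)$ onto an ideal of $R$.
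\end{Corollary}

\begin{proof}
Each class has a unique representative $\sum b_He_H$ with $b_{H_0}=0$. Lemma \ref{lem:prod} gives $b_X=0$ for all $X\in H_0$, so this representative is a unique combination of the $e_B$. Thus $H^1(\A,\eta)$ is the kernel of the matrix with columns $\eta\wedge e_B$ in the free module $A^2_R$.

Over the residue field, this kernel has dimension at most one by Theorem \ref{thm:main}. So after deleting at most one column $B_0$, the remaining columns have a maximal minor which is a unit. They are then linearly independent over $R$.
\end{proof}

For instance, the corollary applies to the weights over $\bZ/8\bZ$ on $\A(16,1)$ in \cite[Example 4.11]{ty}, where the lines of even weight are concurrent and $H^1\simeq\bZ/8\bZ$.

\subsection{Examples}

\begin{Example}
The bound one is attained over every field with nowhere zero weights. If $\bK\neq\bF_2$, give the three classes of the $3$-net on the braid arrangement nonzero weights with sum zero. For $\bF_2$, take the icosidodecahedral arrangement \cite{yos-ico}.

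None of the hypotheses for this bound can be dropped. A nonzero $\eta$ supported on $\A_X$ has $\dim H^1\geq|\A_X|-2$. The Hessian $4$-net, which is not real, gives $\dim H^1\geq2$. Finally, over $\bF_2$, give weight $1$ to four generic lines and weight $0$ to their three diagonals. Then $g(\eta)=1$ and $\dim H^1=2$ (cf.\ \cite[Example 4.10]{ty}). So Theorem \ref{thm:main} is also sharp for $g(\eta)=1$.
\end{Example}

\begin{Example}
\label{ex:exotic}
The following two-dimensional labelings have at least five colors, so they are not reductions of multinets.

Let $p\geq5$ be prime. Take the side lines $S_i$ and the axes $M_k$ of a regular $p$-gon, indexed by $\bF_p$ so that $S_i\cap S_j\in M_{i+j}$. Then $v_{S_i}=(1,i)$ and $v_{M_k}=(-2,-k)$ form a labeling over $\bF_p$. Indeed, the labels have sum zero at the triple points and at the center, and the double points $S_i\cap M_{2i}$ are pure.

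The $15$ lines of the icosahedral reflection arrangement correspond to the involutions of $A_5\simeq SL_2(\bF_4)$. These are the maps $x\mapsto x+\det(x,v)v$ with $v\in\bF_4^2\setminus\{0\}$. Label each line by its $v$. Double points correspond to commuting involutions, so they are pure. The labels at a point of multiplicity $3$ or $5$ form an orbit of an element of that order. Such an element fixes no nonzero vector, so these labels have sum zero.
\end{Example}

\begin{Remark}
We do not claim that Theorem \ref{thm:main} is sharp for large $g(\eta)$. In particular, we have not decided whether $\dim H^1(\A,\eta)\leq1$ for every $\eta$ with non-concurrent support when the characteristic is odd.
\end{Remark}

\end{document}
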